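\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,booktabs,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\DeclareMathOperator{\DISC}{DISC}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cut}[1]{\lVert#1\rVert_\square}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\FF}{\mathbb{F}}

\title{Sharper counting lemmas in sparse pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
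Conlon, Fox and Zhao proved that copies of a fixed graph $H$ can be counted in
regular subgraphs of a $(p,cp^kn)$-jumbled graph once $k$ is large enough in
terms of $H$. We lower the exponent $k$ in both of their counting lemmas. For
one-sided counting, the general exponent drops by one. For $d$-degenerate graphs
with bounded codegrees it drops to $d/2+O(1)$, a gain of up to a factor of two.
We also determine the optimal one-sided exponent for every cycle and for
sufficiently unbalanced complete bipartite graphs.

The constructions that prove optimality show that the triangle removal lemma
and the stability theorem for triangles can fail in $(p,Cp^3n)$-jumbled graphs.
This disproves a conjecture of Kohayakawa, R\"odl, Schacht and Skokan.
\end{abstract}

\tableofcontents

\section{Introduction}

The regularity method has two halves. A regularity lemma cuts a graph into
pieces between which the edges are evenly spread, and a counting lemma finds
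small subgraphs across those pieces. In sparse graphs the second half is false
without further assumptions. Conlon, Fox and Zhao \cite{CFZ} restored it for
subgraphs of a pseudorandom host graph, and thereby transferred many classical
extremal theorems to such hosts.

The strength of these results depends on how pseudorandom the host has to be.
In this paper we weaken the requirement and show that, for several families of
graphs, it cannot be weakened further.

\subsection{Pseudorandom graphs}

We use a form of Thomason's jumbledness condition \cite{T87}. A pair of vertex
sets $(X,Y)_\Gamma$ in a graph $\Gamma$ is \emph{$(p,\beta)$-jumbled} if
\[
\abs{e_\Gamma(X',Y')-p|X'||Y'|}\le\beta\sqrt{|X'||Y'|}
\qquad\text{for all }X'\subseteq X,\ Y'\subseteq Y.
\]
The graph itself is $(p,\beta)$-jumbled if this holds with $X=Y=V(\Gamma)$. By
the expander mixing lemma, a $pn$-regular graph on $n$ vertices is
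$(p,\beta)$-jumbled if its nontrivial eigenvalues are at most $\beta$ in
absolute value. See \cite{KS} for background.

Our hypotheses have the form $\beta\le cp^kn$, so a smaller $k$ gives a stronger
theorem. For example, $k=2$ forces a triangle, and a construction of Alon
\cite{A94} shows that no smaller exponent does.

\subsection{Extremal results in pseudorandom graphs}

Write $d(H)$ for the degeneracy of $H$, $\Delta(H)$ for its maximum degree and
$L(H)$ for its line graph. Given an ordering $v_1,\dots,v_m$ of $V(H)$, let
$N_i(j)$ be the number of neighbors of $v_j$ among $v_1,\dots,v_i$. The
\emph{$2$-degeneracy} of \cite{CFZ} is
\[
d_2(H)=\min_{\text{orderings}}\ \max_{v_iv_j\in E(H),\ i<j}\
\frac{N_{i-1}(i)+N_{i-1}(j)}2 .
\]
If $H$ has an edge, then $\frac{d(H)-1}2\le d_2(H)\le d(H)-\frac12$. We say that
$H$ has \emph{codegrees at most $t$} if no two vertices have more than $t$ common
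neighbors. The following theorem was proved in \cite{CFZ} with $k=d_2(H)+3$.

\begin{theorem}\label{thm:extremal}
Let $H$ be a graph with codegrees at most $t$, where $t\ge1$, and let
\[
k=\min\left\{d_2(H)+2,\ \frac{d(H)+3}2+2t\right\}.
\]
For all $\e>0$ and $r\ge2$ there are $c,\delta>0$ such that every
$(p,cp^kn)$-jumbled graph $\Gamma$ on $n$ vertices has the following properties.
\begin{enumerate}
\item[(i)] A subgraph with at most $\delta p^{e(H)}n^{v(H)}$ copies of $H$
becomes $H$-free after the deletion of at most $\e pn^2$ edges.
\item[(ii)] A subgraph with at least $(1-\frac1{\chi(H)-1}+\e)e(\Gamma)$ edges
contains $H$.
\item[(iii)] An $H$-free subgraph with at least
$(1-\frac1{\chi(H)-1}-\delta)e(\Gamma)$ edges becomes $(\chi(H)-1)$-partite after
the deletion of at most $\e pn^2$ edges.
\item[(iv)] Every $r$-coloring of $E(\Gamma)$ has a monochromatic copy of $H$.
\end{enumerate}
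\end{theorem}

For the triangle, (i) with $k=3$ is due to Kohayakawa, R\"odl, Schacht and Skokan
\cite{KRSS}, who conjectured that $k=2$ suffices. It does for (ii) \cite{SSV},
and for (iv) with two colors \cite{CFZ}. Conlon, Fox and Zhao conjectured that it
does not for (i). Conlon's recent survey \cite[Section 3]{C26} lists this
question, and the same question for (iii), as open. We show that in both cases
the correct exponent is $3$.

\begin{theorem}\label{thm:triangle}
For each of the following statements, there are arbitrarily large
$(p,O(p^3n))$-jumbled graphs $\Gamma$ on $n$ vertices, with
$p=\Theta(n^{-1/5})$, that have a subgraph $G$ with $(\frac12+o(1))e(\Gamma)$
edges satisfying it.
\begin{enumerate}
\item[(i)] $G$ has $o(p^3n^3)$ triangles, but at least $(\frac18-o(1))pn^2$ edges
must be deleted to make it triangle-free.
\item[(ii)] $G$ is triangle-free, but at least $(\frac18-o(1))pn^2$ edges must be
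deleted to make it bipartite.
\end{enumerate}
\end{theorem}

We also find the exact exponent in the sparse removal lemma for groups. For
$\ell\ge3$, put
\[
k_\ell=1+\frac1{\ell-3}\quad\text{if $\ell$ is even},\qquad
k_\ell=1+\frac2{2\ell-5}\quad\text{if $\ell$ is odd}.
\]
This is smaller than the exponent in \cite[Theorem 1.2]{CFZ} for every
$\ell\ge5$.

\begin{theorem}\label{thm:groups}
For all $\ell\ge3$ and $\e>0$ there are $c,\delta>0$ with the following property.
Let $A_i\subseteq B_i$, $1\le i\le\ell$, be subsets of a group of order $n$, where
the Cayley graph of each $B_i$ is $(p,cp^{k_\ell}n)$-jumbled. If
$x_1\cdots x_\ell=1$ has at most $\delta|B_1|\cdots|B_\ell|/n$ solutions with
$x_i\in A_i$, then all of them can be destroyed by deleting at most $\e|B_i|$
elements from each $A_i$. The statement is false for every exponent smaller than
$k_\ell$.
\end{theorem}

\subsection{Counting and inheritance lemmas}

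As in \cite{CFZ}, the pair $(X,Y)_G$ satisfies $\DISC(q,p,\e)$ if
$\abs{e_G(X',Y')-q|X'||Y'|}\le\e p|X||Y|$ for all $X'\subseteq X$ and
$Y'\subseteq Y$. With $p$ and $c$ understood, we say that $(X,Y)_\Gamma$
\emph{has exponent $k$} if it is $(p,cp^k\sqrt{|X||Y|})$-jumbled.

\begin{setup}\label{set}
Let $p,c,\e\in(0,1]$ and $k\ge1$. Let $G$ be a subgraph of $\Gamma$, and assign a
nonempty set $X_v\subseteq V(\Gamma)$ to each vertex $v$ of $H$. For every edge
$uv$ of $H$, suppose that $(X_u,X_v)_\Gamma$ has exponent $k$ and that
$(X_u,X_v)_G$ satisfies $\DISC(q_{uv},p,\e)$, where $0\le q_{uv}\le p$.
\end{setup}

Let $G(H)$ be the probability that independent uniformly random vertices
$x_v\in X_v$ form a homomorphism from $H$ to $G$. Define $\Gamma(H)$ likewise, and
let $q(H)=\prod_{uv\in E(H)}q_{uv}$. By passing to copies, we may assume that the
sets $X_v$ are disjoint.

\begin{definition}
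The number $k\ge1$ is a \emph{one-sided exponent} for $H$ if for every $\theta>0$
there are $c,\e>0$ such that Setup~\ref{set} implies
$G(H)\ge q(H)-\theta p^{e(H)}$. It is a \emph{two-sided exponent} if the same
holds with the conclusion $\abs{G(H)-q(H)}\le\theta p^{e(H)}$.
\end{definition}

The main results of Conlon, Fox and Zhao \cite[Theorems 1.12 and 1.14]{CFZ} can
now be stated as follows.

\begin{thm}
For every graph $H$, the number
$\min\{\frac{\Delta(L(H))+4}2,\frac{d(L(H))+6}2\}$ is a two-sided exponent and
$d_2(H)+3$ is a one-sided exponent.
\end{thm}

Allen, B\"ottcher, Skokan and Stein \cite{ABSS} lowered these exponents for some
graphs $H$, by means of inheritance lemmas that we discuss below. The next three
theorems are our main results. In all of them, $c$ and $\e$ may be taken
polynomial in $\theta$.

\begin{theorem}\label{thm:two}
For every graph $H$, the number $\frac{d(L(H))+4}2$ is a two-sided exponent.
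Moreover, if $k$ is a one-sided exponent for $H$, then
$\max\{k,\frac{d(L(H))+2}2\}$ is a two-sided exponent.
\end{theorem}

\begin{theorem}\label{thm:one}
Each of the following is a one-sided exponent for $H$.
\begin{enumerate}
\item[(a)] $d_2(H)+2$ for every $H$, and $d_2(H)+\frac32$ if $H$ is triangle-free.
\item[(b)] $\frac{d(H)+3}2+2t$, if $H$ has codegrees at most $t$ and $t\ge1$.
\item[(c)] Both $\frac{d(H)+3}2$ and $\max\{2,\frac{\Delta(H)+1}2\}$, if $H$ has
girth at least $5$.
\item[(d)] $\max\{2,\frac{s+1}2\}$, if $H$ is bipartite with degrees at most $s$
on one side.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cycles}
For every $\ell\ge3$, the number $k$ is a one-sided exponent for $C_\ell$ if and
only if $k\ge k_\ell$.
\end{theorem}

Conlon, Fox and Zhao expected their exponents to be optimal up to an additive
constant \cite[Section 9.1]{CFZ}. Part (c) shows that the one-sided exponent is
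not: there are $r$-regular graphs of girth at least $5$ with
$d_2(H)=r-O(\sqrt r)$, and for these we need only $\frac{r+1}2$. The details are
in Section~\ref{sec:conclude}. Table~\ref{tab} gives further comparisons. For the
clique $K_t$ we obtain the exponent $t$, which was already known.

\begin{table}[ht]
\centering
\caption{One-sided exponents. The third column comes from using the inheritance
lemma of \cite{ABSS} in a vertex-by-vertex embedding. A star means that $\beta$
must be smaller by a further logarithmic factor.}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcccl}
\toprule
$H$ & \cite{CFZ} & via \cite{ABSS} & This paper & Optimal\\
\midrule
triangle-free & $d_2+2$ & $(d_2+\frac32)^*$ & $d_2+\frac32$ & for $C_4$\\
girth at least $5$ & $d_2+2$ & $(d_2+\frac32)^*$ &
 $\min\{d_2,\frac d2\}+\frac32$ & \\
$K_{s,t}$, $3\le s\le t$ & $\frac{s+3}2$ & $(\frac{s+2}2)^*$ & $\frac{s+1}2$ &
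 if $t>(s-1)!$\\
$C_\ell$, $\ell\ge5$ odd & $1+\frac1{\ell-3}$ & & $1+\frac2{2\ell-5}$ & always\\
$C_\ell$, $\ell\ge6$ even & $1+\frac1{\ell-4}$ & & $1+\frac1{\ell-3}$ & always\\
\bottomrule
\end{tabular}
\end{table}

Two other results on odd cycles are close to Theorem~\ref{thm:cycles}. Pascadi
\cite{P26} proved a $C_\ell$-removal lemma under a bound on the number of closed
walks of length $\ell-1$. In terms of eigenvalues, this corresponds to the
exponent $1+\frac1{\ell-3}$. For the Tur\'an property alone, Berger, Lee and
Schacht \cite{BLS} showed that an eigenvalue bound with exponent
$1+\frac1{\ell-2}$ suffices. By Theorem~\ref{thm:cycles}, counting needs strictly
more.

Part (a) of Theorem~\ref{thm:one} rests on the following inheritance statement.

\begin{proposition}\label{prop:inherit}
For every $\theta>0$ there are $c,\e>0$, polynomial in $\theta$, with the
following property. Let $X,Y,Z$ be vertex sets in $\Gamma$, let
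$G\subseteq\Gamma$, and suppose that $(Y,Z)_G$ satisfies $\DISC(q,p,\e)$ with
$0\le q\le p$.
\begin{enumerate}
\item[(i)] If $(X,Y)_\Gamma$ and $(Y,Z)_\Gamma$ have exponents $1$ and $2$ in some
order, then $(N_\Gamma(x)\cap Y,Z)_G$ satisfies $\DISC(q,p,\theta)$ for all but
at most $\theta|X|$ vertices $x\in X$.
\item[(ii)] If $(X,Y)_\Gamma$, $(X,Z)_\Gamma$ and $(Y,Z)_\Gamma$ have exponents
$1$, $2$ and $3$ in some order, then the same holds for
$(N_\Gamma(x)\cap Y,N_\Gamma(x)\cap Z)_G$.
\end{enumerate}
\end{proposition}

With the pairs in the order listed, \cite{CFZ} requires the exponents
$(\frac32,\frac52)$ and $(2,3,4)$. The lemmas of \cite{ABSS} require
$(\frac32,2)$ and $(2,3,\frac52)$, with an extra logarithmic factor on $(Y,Z)$.

\medskip\noindent
\textbf{Organization.} Section~\ref{sec:strategy} outlines the proofs.
Section~\ref{sec:Gamma} collects estimates for $\Gamma$, and
Section~\ref{sec:inherit} proves Proposition~\ref{prop:inherit}.
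Theorems~\ref{thm:one}(a) and~\ref{thm:two} are proved in Section~\ref{sec:G},
and the rest of Theorem~\ref{thm:one} in Section~\ref{sec:local}.
Section~\ref{sec:cycles} counts cycles and Section~\ref{sec:construct} gives the
matching constructions. Section~\ref{sec:apps} deduces the extremal results, and
Section~\ref{sec:conclude} discusses sharpness.

\section{Counting strategy}\label{sec:strategy}

\subsection{Triangles and inheritance}

If inheritance fails, then each bad vertex $x$ has subsets of its neighborhoods
that witness the failure. Together these witnesses give a large signed triangle
count in which one of the three sides has small discrepancy. We show that such a
count is small, whichever side that is. The main tool is the doubling argument of
\cite{CFZ}, which trades a sparse side for a dense one. To let the side of small
discrepancy be arbitrary, we replace other sides by dense models. These come from
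the minimax argument of Gowers \cite{G10} and of Reingold, Trevisan, Tulsiani and
Vadhan \cite{RTTV}. Like Helfgott and de Roton \cite{HR}, we use models bounded in
$L^2$, and this keeps the constants polynomial.

\subsection{From local counts to global counts}

The usual embedding of $H$, one vertex at a time, applies jumbledness to two
candidate sets at once. Each may have density about $p^{d(H)}$, which is why
$d_2(H)$ can be as large as $d(H)$. We compare the random embeddings produced by
different orderings of $V(H)$ and show that they nearly coincide. So, to
understand the candidate set of a vertex, we may pretend that its neighbors were
embedded first. Only counts of subgraphs around a single edge of $H$ are then
needed.

The idea of moving a neighborhood to the front of the ordering comes from
Kohayakawa, R\"odl and Sissokho \cite{KRS}; see also \cite{KRSSS}. They counted
triangle-free graphs under a uniform upper bound on the sizes of common
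neighborhoods. Jumbled graphs need not satisfy such a bound, and the comparison
of orderings takes its place.

\subsection{Cycles}

As in \cite{CFZ}, we replace a path by one weighted edge with capped weights.
There, the path must be long enough for the new edge to be dense. We stop earlier
and finish by doubling.

The matching constructions are Cayley graphs generated by multiples of points on
the moment curve, as in Wenger's graphs \cite{W91}, or by sums of two such
multiples, in the spirit of \cite{A94}. The new ingredient is that the
coefficients of a generic linear relation among an even number of these points
have a square product. Quadratic characters therefore obstruct cycles.

\section{Counting in \texorpdfstring{$\Gamma$}{Gamma}}\label{sec:Gamma}

\subsection{Notation}

Integrals, inner products and $L^s$-norms refer to uniform probability measures
on finite sets. Implicit constants depend only on $H$, and we always assume that
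$c+\e$ is sufficiently small. A quantity is \emph{negligible} if it is
$O((c+\e)^{\kappa})$ for some $\kappa=\kappa(H)>0$. We write $a\approx b$ if
$a-b$ is negligible, and \emph{almost all} means all but a negligible proportion.
By Markov's inequality, a function of negligible $L^1$-norm is negligible at
almost all points.

A \emph{kernel} is a function $a\colon X\times Y\to\mathbb R$. We write $a^T$ for
its transpose and set
\[
(a\circ b)(x,z)=\int_ya(x,y)b(y,z),\qquad
\cut a=\max_{|u|,|v|\le1}\int_{x,y}a(x,y)u(x)v(y).
\]
Thus $\DISC(q,p,\e)$ implies $\cut{G-q}\le4\e p$, where graphs are identified
with their indicator functions. A kernel $a$ is \emph{$A$-bounded} if $|a|\le A$
and every row and column of $|a|$ has average at most $1$. Composing with such a
kernel, on either side, increases neither $\norm\cdot_1$ nor $\cut\cdot$.

A kernel $\nu\ge0$ is \emph{$\lambda$-mixing} if
\begin{equation}\label{eq:mix}
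\abs{\int_{x,y}(\nu(x,y)-1)u(x)v(y)}\le
\lambda\bigl(\norm u_1\norm u_\infty\norm v_1\norm v_\infty\bigr)^{1/2}
\end{equation}
for all $u,v\ge0$. Splitting into positive and negative parts gives
\eqref{eq:mix} for all real $u,v$, with $2\lambda$ in place of $\lambda$. If
$(X,Y)_\Gamma$ has exponent $k$, then $\Gamma/p$ is $cp^{k-1}$-mixing. To see
this, apply jumbledness to random subsets with inclusion probabilities
$u/\norm u_\infty$ and $v/\norm v_\infty$.

\subsection{Tails and moments}

\begin{lemma}\label{lem:tail}
Let $a$ be $A$-bounded, let $\nu$ be $\lambda$-mixing and let $w=|a|\circ\nu$.
Then $\int w1_{w>K}\le4\lambda^2A/K$ for every $K\ge2$.
\end{lemma}

\begin{proof}
Fix $x$. Let $s$ be the measure of $\{z:w(x,z)>K\}$ and let $I$ be the integral
of $w(x,\cdot)$ over this set, so that $s\le I/K$. By \eqref{eq:mix},
$I\le s+\lambda\sqrt{As}\le I/2+\lambda\sqrt{AI/K}$. Hence $I\le4\lambda^2A/K$.
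\end{proof}

\begin{lemma}[Doubling]\label{lem:double}
Let $a$ on $X\times Y$ be $A$-bounded, let $b$ on $Y\times Z$ be $B$-bounded and
let $\nu$ on $X\times Z$ be $\lambda$-mixing. Then
$\abs{\int(\nu-1)(a\circ b)^j}\le2\lambda(AB)^{j/2}$ for every integer $j\ge0$.
Consequently, if $|f|\le\nu$ and $\norm f_1\le1$, then
\begin{equation}\label{eq:double}
\ip f{a\circ b}^2\le\norm{a\circ b}_2^2+2\lambda AB .
\end{equation}
\end{lemma}

\begin{proof}
The function $(a\circ b)^j$ is the average of $u(x)v(z)$ over $y_1,\dots,y_j$,
where $u(x)=\prod_ia(x,y_i)$ and $v(z)=\prod_ib(y_i,z)$. We have
$\norm u_\infty\le A^j$ and $\norm v_\infty\le B^j$, and both $\norm u_1$ and
$\norm v_1$ have average at most $1$. The first claim follows from \eqref{eq:mix}
and the Cauchy--Schwarz inequality. For the second, use
$\ip f{a\circ b}^2\le\norm f_1\int\nu(a\circ b)^2$.
\end{proof}

\subsection{Counting graphs in \texorpdfstring{$\Gamma$}{Gamma}}

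We quote one counting result.

\begin{proposition}[{\cite[Proposition 3.3]{CFZ}}]\label{prop:Gamma}
In Setup~\ref{set}, if $k\ge\frac{d(L(H))+2}2$, then
$\abs{\Gamma(H)-p^{e(H)}}\le((1+c)^{e(H)}-1)p^{e(H)}$.
\end{proposition}

For $K_{2,s}$ this asks for $k\ge\frac{s+2}2$. An upper bound holds with less.

\begin{lemma}\label{lem:K2s}
In Setup~\ref{set}, let $H=K_{2,s}$ with $s\ge3$, and let $k\ge\frac{s+1}2$. Then
$\Gamma(H)\le(1+O(c^{2/s}))p^{2s}$.
\end{lemma}

\begin{proof}
Let $\nu\le1/p$ be $\lambda$-mixing with $\lambda^2=c^2p^{s-1}$. Let
$0\le u\le1/p$ have mean $r$, and put $h(z)=\int_yu(y)\nu(y,z)$. Then $h\le r/p$,
and by \eqref{eq:mix} the set where $h>r+\xi$ has measure at most
$\lambda^2r/(p\xi^2)$. Therefore
\begin{equation}\label{eq:moment}
\int(h-r)_+^s\le\int_0^{r/p}s\xi^{s-1}\frac{\lambda^2r}{p\xi^2}\,d\xi
\le3c^2r^{s-1}.
\end{equation}
Now $p^{-2s}\Gamma(H)=\int\prod_{i=1}^s(\nu_i\circ\nu_i')$, where $\nu_i$ and
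$\nu_i'$ are the kernels $\Gamma/p$ along the $i$th path of length two. Let
$r_i(x)$ be the average of row $x$ of $\nu_i$. Taking $u=1$ and $\nu=\nu_i^T$ in
\eqref{eq:moment} gives $\norm{r_i}_s\le1+O(c^{2/s})$. Taking $u=\nu_i(x,\cdot)$
and $\nu=\nu_i'$ and averaging over $x$ gives
$\norm{\nu_i\circ\nu_i'}_s\le\norm{r_i}_s+O(c^{2/s})$. H\"older's inequality
completes the proof.
\end{proof}

\section{Inheriting regularity}\label{sec:inherit}

\subsection{Signed triangles}

We begin with the case in which the side of small cut norm is the least jumbled.

\begin{lemma}\label{lem:basic}
Let $a$ on $X\times Y$ be $A$-bounded and let $b$ on $Y\times Z$ be $B$-bounded.
Suppose that $|b|\le\nu$ for a $\lambda$-mixing $\nu$, and that
$\cut a+\lambda A\le\delta\le1$.
\begin{enumerate}
\item[(i)] We have $\norm{a\circ b}_1\le2\delta^{1/2}$.
\item[(ii)] If $\norm f_1\le1$ and $|f|\le\nu'$, where $\nu'$ is
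$\lambda'$-mixing and $\lambda'AB\le\delta$, then
$\abs{\ip f{a\circ b}}\le3\delta^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the sign of $a\circ b$. It is $1$-bounded, and
$\norm{a\circ b}_1=\ip b{a^T\circ h}$. We have $|a^T\circ h|\le1$, and
considering each $z$ separately gives $\norm{a^T\circ h}_1\le\cut a$. So
\eqref{eq:double} yields $\norm{a\circ b}_1^2\le\cut a+2\lambda A\le2\delta$,
proving (i).

Next, $|a\circ b|$ is at most $A$ and at most $|a|\circ\nu$. By
Lemma~\ref{lem:tail} with $K=2$,
\[
\norm{a\circ b}_2^2\le2\norm{a\circ b}_1+A\cdot2\lambda^2A\le6\delta^{1/2}.
\]
A second application of \eqref{eq:double} gives
$\ip f{a\circ b}^2\le8\delta^{1/2}$.
\end{proof}

\begin{lemma}[Dense model]\label{lem:model}
Let $|f|\le\nu$, where $\nu$ is $\lambda$-mixing and $\lambda\le1$. For every
$K\ge1$ there is a kernel $\tilde f$ with $|\tilde f|\le K$,
$\norm{\tilde f}_2\le2$ and $\cut{f-\tilde f}\le4/K+2\sqrt\lambda$.
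\end{lemma}

\begin{proof}
Let $\Phi$ be the convex hull of the kernels $u(x)v(y)$ with $|u|,|v|\le1$. If
$\phi\in\Phi$ then $\phi^2\in\Phi$, so
$\ip f\phi^2\le2\int\nu\phi^2\le2\norm\phi_2^2+4\lambda$. By the minimax theorem,
\[
\min_{\norm{f_0}_2\le2}\ \max_{\phi\in\Phi}\ip{f-f_0}\phi
=\max_{\phi\in\Phi}\bigl(\ip f\phi-2\norm\phi_2\bigr)\le2\sqrt\lambda .
\]
Take a minimizer $f_0$ and let $\tilde f=f_01_{|f_0|\le K}$. Then
$\norm{f_0-\tilde f}_1\le4/K$.
\end{proof}

For kernels on $X\times Y$, $Y\times Z$ and $X\times Z$, write
$T(f_1,f_2,f_3)=\int f_1(x,y)f_2(y,z)f_3(x,z)$.

\begin{proposition}\label{prop:signed}
For $s=1,2,3$, let $|f_s|\le\nu_s\le1/p$, where $\nu_s$ is $cp^{s-1}$-mixing. If
$\cut{f_s}\le\e$ for at least one $s$, then $T(f_1,f_2,f_3)$ is negligible.
\end{proposition}

\begin{proof}
We first note that every box $\mathcal B=X'\times Y'\times Z'$ satisfies
\begin{equation}\label{eq:box}
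\int1_{\mathcal B}\,\nu_1\nu_2\nu_3\le\int1_{\mathcal B}+O(c).
\end{equation}
Indeed, replace $\nu_3$ by $1$ using \eqref{eq:mix} with $y$ fixed, then replace
$\nu_2$ by $1$ with $x$ fixed, and finally replace $\nu_1$ by $1$. The errors are
$O(cp^2\cdot p^{-1})$, $O(cp\cdot p^{-1/2})$ and $O(c)$.

Let $\eta=c+\e$, $M=\eta^{-1/76}$, $K_1=M^{16}$ and $K_2=M^{38}=\eta^{-1/2}$. For
$s=1,2$, put $\tilde f_s=0$ if $\cut{f_s}\le\e$, and otherwise take $\tilde f_s$
from Lemma~\ref{lem:model} with $K=K_s$. In both cases
$\cut{f_s-\tilde f_s}\le6/K_s$.

Call a vertex \emph{heavy} if its row or column in one of
$\nu_1,\nu_2,\nu_3,|\tilde f_1|,|\tilde f_2|$ has average greater than $M$. The
heavy vertices have measure $O(1/M)$ in each of $X$, $Y$ and $Z$. Set every $f_s$
and $\tilde f_s$ to zero on pairs containing a heavy vertex. This increases none
of the cut norms above, and by \eqref{eq:box} it changes $T(f_1,f_2,f_3)$ by
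$O(1/M)$. Now each $f_s/M$ is $p^{-1}$-bounded, and $(f_s-\tilde f_s)/(2M)$ is
$K_sp^{-1}$-bounded for $s=1,2$. Write
\[
T(f_1,f_2,f_3)=T(f_1-\tilde f_1,f_2,f_3)+T(\tilde f_1,f_2-\tilde f_2,f_3)
+T(\tilde f_1,\tilde f_2,f_3).
\]

For the first term, apply Lemma~\ref{lem:basic}(ii) with
$a=(f_1-\tilde f_1)/(2M)$, $b=f_2/M$ and $f=f_3/M$. Here
$\lambda A=\lambda'AB=cK_1\le1/K_1$, so we may take $\delta=7/K_1$. The term is
$O(M^3K_1^{-1/4})=O(1/M)$.

The second term is at most $K_1\norm{(f_2-\tilde f_2)\circ f_3^T}_1$ in absolute
value. By Lemma~\ref{lem:basic}(i) with $\delta=7/K_2$, this is
$O(K_1M^2K_2^{-1/2})=O(1/M)$.

The third term is zero unless $\cut{f_3}\le\e$. In that case, fixing $y$ bounds it
by $K_1K_2\e=O(1/M)$.
\end{proof}

\subsection{Signed triangles imply inheritance}

\begin{proof}[Proof of Proposition~\ref{prop:inherit}]
Let $\nu_{XY}=\Gamma/p$ and $\nu_{YZ}=(\Gamma/p+1)/2$. Let $\nu_{XZ}=1$ in case
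(i) and $\nu_{XZ}=\Gamma/p$ in case (ii). In some order, these kernels are $c$-,
$cp$- and $cp^2$-mixing. Let $Y_x$ and $Z_x$ be the supports of
$\nu_{XY}(x,\cdot)$ and $\nu_{XZ}(x,\cdot)$, and let $r_Y(x)$ and $r_Z(x)$ be the
averages of these two functions.

For each $x$, choose $Y_x'\subseteq Y_x$, $Z_x'\subseteq Z_x$ and $s_x=\pm1$ to
maximize $s_x(e_G(Y_x',Z_x')-q|Y_x'||Z_x'|)$. Write the maximum as
$\e_xp|Y_x||Z_x|$ with $\e_x\ge0$. Then $(Y_x,Z_x)_G$ satisfies
$\DISC(q,p,\e_x)$. Apply Proposition~\ref{prop:signed}, with the vertex sets
suitably renamed, to the kernels
\[
s_x\nu_{XY}(x,y)1_{Y_x'}(y),\qquad \nu_{XZ}(x,z)1_{Z_x'}(z),\qquad
\frac{G(y,z)-q}{2p}.
\]
The last has cut norm at most $2\e$. Their triangle count is
$\frac12\int_x\e_xr_Y(x)r_Z(x)$, which is therefore negligible. Since
$\norm{r_Y-1}_1$ and $\norm{r_Z-1}_1$ are at most $2c$, it follows that $\e_x$ is
negligible for almost all $x$.
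\end{proof}

\section{Counting in $G$}\label{sec:G}

\subsection{One-sided counting}

For the induction we allow each edge $e$ of $H$ its own exponent $k_e$. Fix an
ordering $v_1,\dots,v_m$ of $V(H)$. For $j,l\ge i$, put
$w_i(v_jv_l)=\frac12(N_{i-1}(j)+N_{i-1}(l))$. A \emph{test graph at step $i$} is a
subgraph of $H[\{v_i,\dots,v_m\}]$ that is an edge containing $v_i$, a two-edge
path with $v_i$ as an end, or a triangle containing $v_i$. The exponents $(k_e)$
are \emph{admissible} if, for every $i$, the edges of every test graph at step $i$
can be listed as $e_1,\dots,e_r$ so that $k_{e_s}\ge w_i(e_s)+s$ for all $s$.

\begin{proposition}\label{prop:greedy}
Assume Setup~\ref{set}, with admissible exponents $(k_e)$ in place of $k$. Write
$X_j=X_{v_j}$, $g=G/p$ and $\alpha_e=q_e/p$. There is a negligible $\eta$ such
that, for all $u_j\colon X_j\to[0,1]$,
\[
\int\prod_{v_iv_j\in E(H)}g(x_i,x_j)\prod_ju_j(x_j)\ \ge\
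\prod_e\alpha_e\prod_j\norm{u_j}_1-\eta .
\]
\end{proposition}

\begin{proof}
We use induction on $m$; the case $m=1$ is trivial. Fix $x\in X_1$. If $v_j$ is a
neighbor of $v_1$, let $X_j'=N_\Gamma(x)\cap X_j$ and $r_j=|X_j'|/(p|X_j|)$, and
let $u_j'$ be the restriction of $u_jG(x,\cdot)$ to $X_j'$. For the other $j>1$,
let $X_j'=X_j$, $r_j=1$ and $u_j'=u_j$. With $x_1=x$ fixed, our integral equals
$u_1(x)\prod_jr_j$ times the corresponding integral for $H-v_1$, the sets $X_j'$
and the functions $u_j'$. Almost all $x$ have the following three properties.

First, for each neighbor $v_j$ of $v_1$, we have $r_j\approx1$, and the average of
$u_j'$ on $X_j'$ is $\approx\alpha_{v_1v_j}\norm{u_j}_1$. This holds because
$\Gamma/p-1$ and $g-\alpha_{v_1v_j}$ have negligible cut norm on $X_1\times X_j$.

Second, for each edge $e=v_jv_l$ of $H-v_1$, the pair $(X_j',X_l')_G$ satisfies
$\DISC(q_e,p,\e')$ with $\e'$ negligible. This follows from
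Proposition~\ref{prop:inherit} and admissibility at step $1$.

Third, $(X_j',X_l')_\Gamma$ has exponent $k_e'=k_e-\frac12|e\cap N(v_1)|$, with
$2c$ in place of $c$. This follows from $r_j,r_l\ge\frac12$.

Deleting $v_1$ lowers each $w_i(e)$ with $i>1$ by $\frac12|e\cap N(v_1)|$, so
$(k_e')$ is admissible for $H-v_1$. Apply the induction hypothesis to each $x$
with these three properties. The other $x$ contribute a nonnegative amount, so
averaging over $x$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}(a)]
Take an ordering that attains $d_2=d_2(H)$, and consider a test graph at step $i$.
Its edges at $v_i$ have $w_i\le d_2$. If it has an edge $v_jv_l$ avoiding $v_i$,
and $v_i$ is adjacent to $h$ of its ends, then
\[
w_i(v_jv_l)\le w_{\min\{j,l\}}(v_jv_l)-h/2\le d_2-h/2 .
\]
List the edges at $v_i$ first. Then $k\ge d_2+1$ suffices for an edge,
$k\ge d_2+\frac32$ for a path and $k\ge d_2+2$ for a triangle. Apply
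Proposition~\ref{prop:greedy} with all $u_j=1$.
\end{proof}

\subsection{Two-sided counting}

Once a lower bound is known, an upper bound in $G$ needs only an upper bound in
$\Gamma$.

\begin{lemma}\label{lem:complement}
Let $k$ be a one-sided exponent for $H$ and let $\theta>0$. If $c$ and $\e$ are
small enough, then Setup~\ref{set} implies
$G(H)-q(H)\le\Gamma(H)-p^{e(H)}+\theta p^{e(H)}$.
\end{lemma}

\begin{proof}
On the pair corresponding to $e$, the graph $\Gamma-G$ satisfies
$\DISC(p-q_e,p,\e+c)$. Expand $\Gamma(H)$ into $2^{e(H)}$ terms by writing
$\Gamma=G+(\Gamma-G)$ on each edge. Apply the one-sided bound, with error
$2^{-e(H)}\theta$, to every term except $G(H)$. The main terms add up to
$p^{e(H)}-q(H)$.
\end{proof}

Note that $d(L(H))\le b$ if and only if every subgraph of $H$ with an edge has an
edge whose ends have degree sum at most $b+2$ in that subgraph.

\begin{lemma}\label{lem:d2}
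Every graph $H$ with an edge satisfies $d_2(H)\le d(L(H))/2$.
\end{lemma}

\begin{proof}
Let $d=d(H)$. A subgraph of minimum degree $d$ shows that $d(L(H))\ge2d-2$. As
$d_2(H)\le d-\frac12$, we may assume that $d(L(H))=2d-2$. Build an ordering from
the end. If the remaining graph has a vertex of degree less than $d$, put it last.
Otherwise it has an edge whose ends both have degree $d$, and we put these in the
last two places.

Every $v_j$ now has at most $d$ earlier neighbors. If it has exactly $d$, then
$v_{j-1}$ is one of them and has $d-1$ earlier neighbors itself. So an edge
$v_iv_j$ with $i<j$ has either $N_{i-1}(j)\le d-2$ or
$N_{i-1}(i)=N_{i-1}(j)=d-1$. In both cases $N_{i-1}(i)+N_{i-1}(j)\le2d-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The second assertion follows from Lemma~\ref{lem:complement} and
Proposition~\ref{prop:Gamma}. The first then follows from
Theorem~\ref{thm:one}(a) and Lemma~\ref{lem:d2}.
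\end{proof}

\begin{corollary}\label{cor:small}
The number $\max\{2,\frac{s+1}2\}$ is a two-sided exponent for $K_{2,s}$ and for
every forest of maximum degree at most $s$.
\end{corollary}

\begin{proof}
These graphs are triangle-free with $d_2\le\frac12$, so $2$ is a one-sided
exponent. A forest $F$ with $1\le\Delta(F)\le s$ has $d(L(F))\le s-1$, by
considering pendant edges, and $d(L(K_{2,2}))=2$. So Theorem~\ref{thm:two} covers
everything except $K_{2,s}$ with $s\ge3$. For that case, use
Lemmas~\ref{lem:K2s} and~\ref{lem:complement}.
\end{proof}

\section{Counting graphs with small codegrees}\label{sec:local}

\subsection{Comparing orderings}

A \emph{$D$-ordering} of a set $U\subseteq V(H)$ is an ordering of $U$ in which
every vertex has at most $D$ earlier neighbors. Call $D$ \emph{flexible} for $H$
if $D\ge d(H)$ and the following holds. For all vertices $u,v$, possibly equal,
every $U\subseteq V(H)\setminus\{u,v\}$ has a $D$-ordering that begins with the
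vertices of $U\cap(N(u)\cup N(v))$.

Clearly $\Delta(H)$ is flexible. If $H$ has codegrees at most $t$, then $d(H)+2t$
is flexible too. Indeed, each vertex of $U$ has at most $2t$ neighbors in
$N(u)\cup N(v)$, and the vertices of $U$ outside this set can be listed in a
$d(H)$-ordering.

Given $D$, the \emph{local graphs} of $H$ are the following.
\begin{itemize}
\item[(L1)] For a vertex $v$ and a set $S\subseteq N(v)$ with $|S|\le D$, the
graph $H[S]$ together with zero, one or two nonadjacent copies of $v$, each joined
to all of $S$.
\item[(L2)] For an edge $uv$ and a set $W$ with
$\{u,v\}\subseteq W\subseteq N(u)\cup N(v)$, the graph $H[W]$, provided that $u$
and $v$ have degree at most $D$ in it.
\end{itemize}

\begin{proposition}\label{prop:local}
Let $D$ be flexible for $H$. If $k$ is a two-sided exponent for every local graph,
then $k$ is a one-sided exponent for $H$.
\end{proposition}

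\begin{proof}
Let $\theta>0$. We may assume that every $q_e$ is at least $\theta p$, since
otherwise $q(H)\le\theta p^{e(H)}$. Put $g_{uv}=G(x_u,x_v)/q_{uv}$. For
$U\subseteq V(H)$, let $g_U$ be the product of $g_e$ over the edges of $H[U]$. For
$S\subseteq N(v)$, let
\[
\tau_{v,S}=\int_{x_v}\prod_{w\in S}g_{vw},
\]
a function of $(x_w)_{w\in S}$. Let $\eta$ be a small multiple of $\theta$. Choose
$c$ and $\e$ so that $\abs{G(F)/q(F)-1}\le\eta^2$ for every local graph $F$, where
both copies of $v$ in (L1) are assigned to $X_v$. Expanding the square and using
the graphs (L1), we get $\int g_S(\tau_{v,S}-1)^2\le4\eta^2$. Hence, by the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:typical}
\int g_S\abs{\tau_{v,S}-1}\le3\eta
\qquad\text{whenever }S\subseteq N(v),\ |S|\le D.
\end{equation}

For a $D$-ordering $\sigma$ of $U$, let $S(v)$ be the set of earlier neighbors of
$v$, and define
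\[
\pi_\sigma=\prod_{v\in U}
\frac{\prod_{w\in S(v)}g_{vw}}{\max\{1,\tau_{v,S(v)}\}}\ \le\ g_U .
\]
The factor belonging to $v$ has integral $\min\{1,\tau_{v,S(v)}\}$ over $x_v$.
So, if $\rho$ is an initial segment of $\sigma$, integrating $\pi_\sigma$ over the
later vertices gives at most $\pi_\rho$. We prove by induction on $|U|$ that all
$D$-orderings $\sigma,\sigma'$ of $U$ satisfy
\[
\text{(A)}\quad\int\pi_\sigma\ge1-O(\eta),\qquad\qquad
\text{(B)}\quad\norm{\pi_\sigma-\pi_{\sigma'}}_1=O(\eta).
\]
Both are trivial for $|U|\le1$. Statement (A) for $U=V(H)$ gives
$G(H)\ge(1-O(\eta))q(H)$, as required.

\smallskip\noindent\emph{Proof of} (A).
Let $v$ be the last vertex of $\sigma$, let $\sigma_0$ be the induced ordering of
$U\setminus\{v\}$, and let $S=N(v)\cap U$. By flexibility, $U\setminus\{v\}$ has a
$D$-ordering $\rho$ that begins with $S$. Using (B) for $U\setminus\{v\}$, we find
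\begin{align*}
\int\pi_\sigma=\int\pi_{\sigma_0}\min\{1,\tau_{v,S}\}
&\ge\int\pi_\rho\min\{1,\tau_{v,S}\}-O(\eta)\\
&\ge\int\pi_\rho-\int g_S\abs{\tau_{v,S}-1}-O(\eta).
\end{align*}
In the last step we integrated $\pi_\rho$ over the vertices outside $S$. Now apply
(A) to $\rho$, and use \eqref{eq:typical}.

\smallskip\noindent\emph{Proof of} (B).
If $\sigma$ and $\sigma'$ end with the same vertex, then they have the same last
factor. Integrating it out, we obtain (B) by induction.

Otherwise let $\sigma$ end with $v$ and $\sigma'$ with $u$. Both vertices have
degree at most $D$ in $H[U]$. Let $U_0=U\setminus\{u,v\}$ and
$R=U_0\cap(N(u)\cup N(v))$. Choose a $D$-ordering $\rho$ of $U_0$ that begins with
an ordering $\rho_R$ of $R$. Then $\rho uv$ and $\rho vu$ are $D$-orderings of
$U$. By the previous paragraph, it is enough to compare these two. If $u$ and $v$
are not adjacent, then $\pi_{\rho uv}=\pi_{\rho vu}$.

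Suppose that $uv$ is an edge, and let $W=R\cup\{u,v\}$. In both orderings, the
factors belonging to $u$ and $v$ involve only the variables indexed by $W$.
Integrating over $U_0\setminus R$ therefore gives
\[
\norm{\pi_{\rho uv}-\pi_{\rho vu}}_1\le\norm{\pi_{\rho_Ruv}-\pi_{\rho_Rvu}}_1 .
\]
Both functions on the right are at most $g_W$. Both have integral at least
$1-O(\eta)$, since (A) is now known for $U$ and all its subsets. But $H[W]$ is a
local graph of type (L2), so $\int g_W\le1+\eta^2$. Hence both are within
$O(\eta)$ of $g_W$ in $L^1$, and (B) follows.
\end{proof}

\subsection{Counting the local graphs}

\begin{proof}[Proof of Theorem~\ref{thm:one}(b)--(d)]
For (b), take $D=d(H)+2t$. Consider a graph of type (L1). Each vertex of $S$ has
at most $t$ neighbors in $S$. So an edge at a copy of $v$ has degree sum at most
$D+t+2$, and a subgraph with no such edge has all degree sums at most $2t$. In a
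graph of type (L2), every vertex other than $u$ and $v$ has degree at most $2t$.
So every edge other than $uv$ has degree sum at most $D+2t$. It follows that every
local graph $F$ has $d(L(F))\le D+2t-1$. By Theorem~\ref{thm:two},
Proposition~\ref{prop:local} applies with
$k=\frac{D+2t+3}2=\frac{d(H)+3}2+2t$.

For (c), take $D=\min\{\Delta(H),d(H)+2\}$. Since $H$ has no cycle of length $3$
or $4$, every local graph is a forest of maximum degree at most $D$ or is
$K_{2,s}$ with $s\le D$. By Corollary~\ref{cor:small},
Proposition~\ref{prop:local} applies with $k=\max\{2,\frac{D+1}2\}$. If $H$ has an
edge, this is at most each of the two stated values.

For (d), let $B$ be the side whose degrees are at most $s$. As before, assume that
every $q_e\ge\theta p$, and put $\tau_v=\tau_{v,N(v)}$. Each $N(v)$ is an
independent set, so Corollary~\ref{cor:small} and the proof of \eqref{eq:typical}
give $\norm{\tau_v-1}_1\le3\eta$ for $v\in B$. Hence
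\[
\frac{G(H)}{q(H)}=\int\prod_{v\in B}\tau_v\ge\int\prod_{v\in B}\min\{1,\tau_v\}
\ge1-3|B|\eta.\qedhere
\]
\end{proof}

\section{Counting cycles}\label{sec:cycles}

In this section we show that $k_\ell$ is a one-sided exponent for $C_\ell$. Assume
Setup~\ref{set} with $k=k_\ell$. Put $\sigma=k_\ell-1$ and $\lambda=cp^\sigma$.
Number the edges in cyclic order. On the $i$th pair, let $\nu_i=\Gamma/p$, which
is $\lambda$-mixing, and let $\alpha_i=q_i/(2p)$.

By Lemma~\ref{lem:tail} with $a=1$, the rows and columns of $\nu_i$ whose average
exceeds $2$ carry total weight $O(c^2)$. Let $h_i$ be $G/(2p)$ with these rows and
columns set to zero. Then $h_i\le\nu_i$, the kernel $h_i$ is $p^{-1}$-bounded, and
$\cut{h_i-\alpha_i}$ is negligible. It is enough to show that
$\int\prod_ih_i(x_i,x_{i+1})\ge\prod_i\alpha_i$, up to a negligible error.

\subsection{Partial densification of paths}

Put $P_j=h_1\circ\dots\circ h_j$, $\bar\alpha_j=\alpha_1\cdots\alpha_j$ and
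$A_j=2\max\{1,p^{2(j-1)\sigma-1}\}$. By symmetry, the next lemma also applies to
paths that start at any other edge.

\begin{lemma}\label{lem:path}
For $1\le j<\ell$, there is an $A_j$-bounded kernel $a_j$ with $0\le a_j\le P_j$
and $\norm{P_j-a_j}_1=O(c^2)$. If $\lambda A_j=O(c)$, then
$\norm{P_i-\bar\alpha_i}_1$ is negligible for all $j<i<\ell$.
\end{lemma}

\begin{proof}
Let $a_1=h_1$ and $a_{j+1}=\min\{a_j\circ h_{j+1},A_{j+1}\}$. Since
$A_{j+1}\ge p^{2\sigma}A_j$, Lemma~\ref{lem:tail} shows that each truncation loses
at most $4\lambda^2A_j/A_{j+1}\le4c^2$ in $L^1$. This proves the first claim.

Telescoping gives $\cut{P_j-\bar\alpha_j}\le\sum_{i\le j}\cut{h_i-\alpha_i}$. So
the $A_j$-bounded kernel $(a_j-\bar\alpha_j)/2$ has negligible cut norm. If
$\lambda A_j=O(c)$, then Lemma~\ref{lem:basic}(i) shows that
$(a_j-\bar\alpha_j)\circ h_{j+1}$ has negligible $L^1$-norm. By the first claim,
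so does $(P_j-\bar\alpha_j)\circ h_{j+1}$. The second claim now follows by
induction from
\[
\norm{P_{i+1}-\bar\alpha_{i+1}}_1\le
\norm{(P_i-\bar\alpha_i)\circ h_{i+1}}_1+\cut{h_{i+1}-\alpha_{i+1}}.\qedhere
\]
\end{proof}

\subsection{One-sided cycle counting}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:cycles}]
Let $\ell=2m$. Then $(2m-3)\sigma=1$, so $A_{m-1}=2p^{-\sigma}$ and
$\lambda A_{m-1}=2c$. Let $P$ and $P'$ be the kernels of the two halves of the
cycle. By Lemma~\ref{lem:path}, they are within negligible $L^1$-distance of
constants $\alpha$ and $\alpha'$ with $\alpha\alpha'=\prod_i\alpha_i$. Thus
\[
\int P(x,z)P'(z,x)\ge\int\min\{P(x,z),\alpha\}\min\{P'(z,x),\alpha'\}
\approx\alpha\alpha'.
\]

Now let $\ell=2m+1$. Then $(4m-3)\sigma=2$, so $A:=A_m=2p^{-\sigma/2}$ and
$\lambda A^2=4c$. Let $a$ and $b$ be the $A$-bounded kernels that
Lemma~\ref{lem:path} gives for the edges $1,\dots,m$ and $m+1,\dots,2m$. Put
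$w=a\circ b$ and $\alpha=\bar\alpha_{2m}$. Then $0\le w\le\min\{A,P_{2m}\}$, and
the two parts of the lemma show that $\norm{w-\alpha}_1$ is negligible.

By Lemma~\ref{lem:tail}, $\norm{(a\circ h_{m+1}-2)_+}_1\le2\lambda^2A$. Since
$w\le a\circ h_{m+1}\circ\dots\circ h_{2m}$, the same bound holds for
$\norm{(w-2)_+}_1$. The pointwise inequality
$(w-\alpha)^2\le2|w-\alpha|+A(w-2)_+$ now shows that $\norm{w-\alpha}_2$ is
negligible. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:double} with
$j=0,1,2$,
\[
\ip{h_\ell^T}{w-\alpha}^2\le\int\nu_\ell^T(w-\alpha)^2
\le\norm{w-\alpha}_2^2+2\lambda(A+1)^2,
\]
which is negligible. Hence
$\ip{h_\ell^T}{P_{2m}}\ge\ip{h_\ell^T}w\approx\alpha\alpha_\ell$.
\end{proof}

\section{Constructions}\label{sec:construct}

Let $\FF$ be a field of order $Q$, a power of $5$. Asymptotic notation in this
section refers to $Q\to\infty$. Let $\chi$ be the quadratic character of $\FF$,
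and note that $\chi(-1)=1$. Let $\psi(y)=e^{2\pi i\Tr(y)/5}$, where $\Tr$ is the
trace to $\FF_5$. We use the Gauss sum bound
$|\sum_t\chi(t)\psi(ty)|\le\sqrt Q$, valid for all $y\in\FF$.

\subsection{A parity obstruction to cycles}

Fix $\ell\ge3$. Let $r=1$ if $\ell$ is even and $r=2$ if $\ell$ is odd. Then
$M=r\ell$ is even, and
\[
k_\ell=1+\frac r{M-1-2r}.
\]
We work in the additive group $\FF^{M-1}$, of order $n=Q^{M-1}$. Let
$\gamma(a)=(1,a,\dots,a^{M-2})$. Any $M-1$ of these vectors are linearly
independent.

\begin{lemma}\label{lem:parity}
Suppose that $\sum_{j=1}^Mt_j\gamma(a_j)=0$, with every $t_j\ne0$. If the $a_j$
are distinct, then $\chi(t_1\cdots t_M)=1$. Otherwise $\sum_{j:a_j=a}t_j=0$ for
every $a$, and there are only $O(Q^M)$ relations of this second kind.
\end{lemma}

\begin{proof}
For distinct $a_j$, the space of relations is one-dimensional. By Lagrange
interpolation, $t_j=z/\prod_{i\ne j}(a_j-a_i)$ for some $z\ne0$. So
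$t_1\cdots t_M=\pm z^M\prod_{i<j}(a_i-a_j)^{-2}$, which is a square. If the $a_j$
take $u<M$ values, then linear independence gives the stated $u$ equations. For
each pattern of coincidences, there are at most $Q^u$ choices for the $a_j$ and
$Q^{M-u}$ for the $t_j$.
\end{proof}

Let $B$ be the set of sums $x=\sum_{j=1}^rt_j\gamma(a_j)$ with distinct $a_j$ and
nonzero $t_j$. Since $2r\le M-1$, this representation is unique up to order. So we
may define $\sgn(x)=\chi(t_1\cdots t_r)$ and $A^\pm=\{x\in B:\sgn(x)=\pm1\}$.
These sets are symmetric and do not contain $0$. We have $|B|=\Theta(Q^{2r})$, so
\[
p:=|B|/n=\Theta(Q^{2r+1-M})=o(1)\qquad\text{and}\qquad p^{k_\ell}n=\Theta(Q^r).
\]

\begin{proposition}\label{prop:example}
The Cayley graph of $B$ is $(p,O(p^{k_\ell}n))$-jumbled, and the Cayley graphs of
$A^+$ and $A^-$ satisfy $\DISC(p/2,p,o(1))$. The equation $x_1+\dots+x_\ell=0$ has
$o(|B|^\ell/n)$ solutions in $B$ with $\prod_i\sgn(x_i)=-1$.
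\end{proposition}

\begin{proof}
The eigenvalues of an abelian Cayley graph are the character sums over its
generating set. The characters of $\FF^{M-1}$ correspond to the polynomials $F$ of
degree at most $M-2$, the value at $t\gamma(a)$ being $\psi(tF(a))$. The sum
$\sum_{t\ne0}\psi(tF(a))$ is $Q-1$ if $F(a)=0$, and $-1$ otherwise. So for
$F\ne0$, the character sum over $B$ has absolute value at most
\[
\Bigl(\sum_a\Bigl|\sum_{t\ne0}\psi(tF(a))\Bigr|\Bigr)^r\le(MQ)^r .
\]
This proves jumbledness. In the same way, the Gauss sum bound shows that every
character sum over $B$ weighted by $\sgn$ is at most $Q^{3r/2}=o(|B|)$ in absolute
value. This includes $F=0$. Since $1_{A^\pm}=\frac12(1\pm\sgn)1_B$, the
discrepancy claim follows from the expander mixing lemma.

A solution with $\prod_i\sgn(x_i)=-1$ gives a relation of the second kind in
Lemma~\ref{lem:parity}. There are $O(Q^M)$ of these, whereas
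$|B|^\ell/n=\Theta(Q^{M+1})$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:cycles}]
Let $X_1,\dots,X_\ell$ be copies of the group, and let $\Gamma$ be the Cayley
graph of $B$ between consecutive copies. Let $G$ use $A^-$ on one pair and $A^+$
on the others. Then $q(C_\ell)=(p/2)^\ell$ and $G(C_\ell)=o(p^\ell)$. If
$k<k_\ell$, then Setup~\ref{set} holds for any fixed $c$ and $\e$ once $Q$ is
large.
\end{proof}

\subsection{Removal and stability for triangles}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Take $\ell=3$, so that $r=2$, $M=6$ and $n=Q^5$.

For (i), let $\Gamma$ and $G$ be the Cayley graphs of $B$ and $A^-$. By
Proposition~\ref{prop:example}, $G$ has $(\frac14+o(1))pn^2$ edges and $o(p^3n^3)$
triangles. As $r=2$, the set $A^-$ is invariant under multiplication by nonzero
scalars. So $G$ is an edge-disjoint union of copies of $K_Q$, namely the affine
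lines with direction in $A^-$. By Mantel's theorem, a triangle-free subgraph keeps
at most a proportion $\frac12+o(1)$ of the edges of each copy.

For (ii), we exclude the remaining triangles by a trace condition, a device used
by Kopparty \cite{K11}. Split $\FF\setminus\{0\}$ into equal parts $I_1$ and
$I_2$, and let
\[
S_i=\{t\gamma(a):a\in I_i,\ \Tr(ta^5)=\pm1\},\qquad B'=S_1+S_2\subseteq B .
\]
Let $\Gamma$ and $G$ be the Cayley graphs of the symmetric sets $B'$ and
$B'\cap A^-$. We have $|B'|=|S_1||S_2|=\Theta(Q^4)$, so $p=|B'|/n=\Theta(1/Q)$.

Write the indicator function of $\Tr(y)=\pm1$ as $\sum_{j\in\FF_5}b_j\psi(jy)$,
where $|b_j|\le1$. The character sum over $S_i$ at $F$ is
\[
\sum_{j\in\FF_5}b_j\sum_{a\in I_i}\sum_{t\in\FF}\psi\bigl(t(F(a)+ja^5)\bigr).
\]
If $F\ne0$, then each $F(a)+ja^5$ is a nonzero polynomial of degree at most $5$,
because $\deg F\le4$. So this sum is $O(Q)$. With the extra weight $\chi(t)$, it
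is $O(Q^{3/2})$ for every $F$. The corresponding sums over $B'$ are products of
two such sums. Hence $\Gamma$ is $(p,O(Q^2))$-jumbled, where $Q^2=\Theta(p^3n)$,
and $G$ satisfies $\DISC(p/2,p,o(1))$. In particular,
$e(G)=(\frac12+o(1))e(\Gamma)$, and every bipartition leaves at least
$(\frac18-o(1))pn^2$ edges of $G$ inside its parts.

A triangle in $G$ would give a relation with $\chi(t_1\cdots t_6)=-1$, which must
be of the second kind in Lemma~\ref{lem:parity}. No value $a$ can occur exactly
once in it. So its three values in $I_1$ are all equal, say to $a$, and their
coefficients satisfy $t+t'+t''=0$. Multiplying by $a^5$ and taking traces gives
$\pm1\pm1\pm1=0$ in $\FF_5$, which is impossible.
\end{proof}

\section{Applications}\label{sec:apps}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
In \cite[Sections 8.1--8.3]{CFZ}, these four statements are deduced from their
dense versions using two facts. The first is the sparse regularity lemma, which
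needs only $\beta\le cpn$. The second is that, for fixed $\alpha,\theta>0$ and
small enough $c$ and $\e$, Setup~\ref{set} with all $q_{uv}\ge\alpha p$ implies
$G(H)\ge(1-\theta)q(H)$. This holds for any one-sided exponent $k$, by applying
the definition with $\theta\alpha^{e(H)}$ in place of $\theta$. So the four
statements hold for every one-sided exponent, including all those in
Theorems~\ref{thm:one} and~\ref{thm:cycles}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
In \cite[Section 8.4]{CFZ}, the removal lemma for groups is deduced in the same
way from one-sided counting for $C_\ell$. Theorem~\ref{thm:cycles} supplies this
with exponent $k_\ell$.

For sharpness, use the sets of Proposition~\ref{prop:example}. Choose nonzero
$z_1,\dots,z_\ell\in\FF$ with sum $0$ and $\chi(z_1\cdots z_\ell)=-1$. To do so,
take the first $\ell-2$ with a nonzero sum $z$, and let the last two be $y$ and
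$-y-z$. Their product has character $\chi(1+z/y)$, which takes both signs.

Let $B_i=B$ and $A_i=z_iA^-$. Every element of $A_i$ has sign $-\chi(z_i)^r$, and
the product of these $\ell$ signs is $(-1)^{\ell+r}=-1$. So there are
$o(|B|^\ell/n)$ solutions. On the other hand, the solutions
$(z_1x,\dots,z_\ell x)$ with $x\in A^-$ differ from each other in every
coordinate. To destroy them, we must delete at least
$|A^-|/\ell=(\frac1{2\ell}+o(1))|B|$ elements from some $A_i$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\subsection{Sharpness of results}

Suppose that there are $H$-free $(p,O(p^kn))$-jumbled graphs with $p\to0$. Then no
number below $k$ is a one-sided exponent for $H$: split the vertices into $v(H)$
nearly equal parts and take $G=\Gamma$.

For a prime power $Q$, the projective norm graphs \cite{ARS} have $Q^s-Q^{s-1}$
vertices and degree $Q^{s-1}-1$, and contain no $K_{s,(s-1)!+1}$. Their
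nontrivial eigenvalues are at most $Q^{(s-1)/2}$ in absolute value \cite{Sz}, so
they are $(p,O(p^{(s+1)/2}n))$-jumbled. Hence Theorem~\ref{thm:one}(d) is optimal
for $K_{s,t}$ when $s\ge3$ and $t>(s-1)!$.

If $e(H)>v(H)$, then random graphs with $p=n^{-v(H)/e(H)}/\log n$ show that every
one-sided exponent is at least $\frac12(1+e(H)/v(H))$. Let $H$ be the incidence
graph of a linear $d$-uniform hypergraph with many more edges than vertices. It is
$d$-degenerate, it has girth at least $6$, and $e(H)/v(H)$ is arbitrarily close to
$d$. So, as a function of $d$, the bound $\frac{d+3}2$ in
Theorem~\ref{thm:one}(c) is within $1$ of the truth.

By Theorem~\ref{thm:cycles}, the triangle and the $4$-cycle show that neither
additive constant in Theorem~\ref{thm:one}(a) can be lowered. The triangle does
the same for the bound $\frac{d(L(H))+4}2$. These two graphs also show that the
largest exponent in each part of Proposition~\ref{prop:inherit} is needed, since
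otherwise the proof of Proposition~\ref{prop:greedy} would count them with a
smaller exponent.

\subsection{The role of 2-degeneracy}

For infinitely many $r$, there are arbitrarily large $r$-regular graphs $H$ of
girth at least $5$ whose nontrivial eigenvalues are at most $2\sqrt r$ in absolute
value \cite{LPS}. Let such a graph have $m$ vertices, with $r$ and $m$ large.
Given an ordering, let $U$ consist of its last $\lceil6m/\sqrt r\rceil$ vertices.
By the expander mixing lemma, $H[U]$ has average degree at most $9\sqrt r$, and
independent sets in $H$ have at most $2m/\sqrt r$ vertices. So some edge of $H[U]$
has both ends of degree at most $18\sqrt r$ in $H[U]$. This shows that
$d_2(H)\ge r-18\sqrt r$, whereas $\frac{r+1}2$ is a one-sided exponent.

We do not know whether $d(H)/2+O(1)$ is a one-sided exponent for every
triangle-free $H$. Cliques on at least four vertices also remain open. The least
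one-sided exponent for $K_4$ lies between $3$ and $4$, and Han, Ihringer and Van
Maldeghem \cite{HIV} recently showed that $3$ is needed even to find a $K_4$ in
$\Gamma$.

\end{document}
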